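\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}[1]{\medskip\noindent{\em Proof of #1.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{A Normal Form for the Melvin--Morton Expansion\\ of the Colored Jones Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lines of the Melvin--Morton expansion of a knot are known to be integer polynomials divided by powers of the Alexander polynomial. We prove that the whole expansion is the $q$-Laplace transform of one product of $q$-Pochhammer symbols with integer exponents. It follows that the polar terms of the first line in which two knots differ are divisible by factorials. We also prove a converse: subject only to congruences modulo a power of twice the determinant, every finite segment of such a transform comes from a knot.
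\end{abstract}

\section{Introduction}

The Melvin--Morton expansion arranges the colored Jones polynomial of a knot in lines, the lowest of which is the inverse of the Alexander polynomial. Since Seifert \cite{Se} it has been known exactly which Alexander polynomials occur. In this paper we ask the same question about the upper lines.

For a knot $\K\subset S^3$, let $V_\alpha(\K)\in\Z[q^{\pm1}]$ be the Jones polynomial colored by the $\alpha$-dimensional representation, normalized to be $1$ for the unknot. Let $\nabla\in1+z^2\Z[z^2]$ be the Alexander--Conway polynomial. Put
\[
h=q-1,\qquad z^2=t+t^{-1}-2 .
\]
There is a unique series
\begin{equation}
V(\K)=\sum_{n\ge0}V^{(n)}(\K)\,h^n,\qquad V^{(n)}(\K)\in\Q[[z^2]],
\end{equation}
which becomes $V_\alpha(\K)$ at $t=q^\alpha$ for every $\alpha\ge1$. Its coefficients are the lines.

\begin{theorem}[\cite{BG,Ro1,Ro2}]\label{known}
For every knot,
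\begin{equation}\label{lines}
V^{(n)}=\frac{P^{(n)}}{\nabla^{2n+1}},\qquad P^{(n)}\in\Z[z^2],\qquad P^{(0)}=1 .
\end{equation}
\end{theorem}

The case $n=0$ is the conjecture of P.~Melvin and H.~Morton \cite{MM}, established by D.~Bar-Natan and S.~Garoufalidis \cite{BG}. L.~Rozansky conjectured the general statement and proved it for torus knots in \cite{Ro1}, and then for all knots in \cite{Ro2}. Rationality was extended to the Kontsevich integral in \cite{Kr,GK1}. Recently Garoufalidis and C.~Wheeler \cite{GW} extended the expansion to all roots of unity and lifted it to a Habiro ring; see \cite{FZ} for type $A$. In the opposite direction, Garoufalidis and P.~Teichner \cite{GT} determined the values of the $2$-loop invariant on knots with $\nabla=1$, and K.~Yamaguchi \cite{Ya} studied the $n$-loop invariants of knots with a fixed Alexander polynomial.

We are going to replace (\ref{lines}) by a statement which has a converse. Write
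\[
\ve=1-q,\qquad (x)_k=\prod_{i=0}^{k-1}(1-xq^i),\qquad \sigma=t+t^{-1}-q-q^{-1}=z^2-h^2/q .
\]
Let $\psi_d$ be the operation which raises every variable, including $t$ and $q$, to the $d$th power. For a series $f=\sum_{j\ge1}f_jr^j$ in a new variable $r$, put
\begin{equation}\label{defE}
E(f)=\exp\sum_{d\ge1}\frac{\psi_df}{d(1-q^d)},\qquad
\la f=\sum_{k\ge0}(q)_k\,[r^k]E(f).
\end{equation}
Thus $E$ turns sums into products and sends a monomial $x$ to $1/(x)_\infty$. The functional $r^k\mapsto(q)_k$ is a $q$-analog of the Laplace integral $\int_0^\infty e^{-\rho}\rho^kd\rho=k!$.

We call $f$ a {\em potential} if
\begin{equation}\label{pot}
f=\sigma\sum_{i\ge0,\ j\ge1}c_{ij}\,\ve^ir^j,\qquad c_{ij}\in\Z[z^2].
\end{equation}
It is {\em reduced} if for $i\ge1$ all coefficients of $c_{ij}$ belong to $\{0,1,\dots,j\}$. We will see that $\la f$ always has the form (\ref{lines}), with $\nabla$ equal to $\nabla_f=1-z^2c_{01}$. We denote its numerators by $P^{(n)}(f)$.

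\begin{theorem}[normal form]\label{normal}
For every knot $\K\subset S^3$ there is a unique reduced potential $f$ such that $V(\K)=\la f$.
\end{theorem}

The next theorem describes the freedom which is left to a line by the lines below it. For a given $\nabla$, let $D$ be the absolute value of $\nabla$ at $z^2=-4$, that is, the determinant, and put
\begin{equation}\label{defL}
L_k=\sum_{j=0}^k\frac{j!}{\nabla^{j+1}}\,\Z[z^2].
\end{equation}
We call a knot {\em cyclic} if its Alexander module is $\Z[t^{\pm1}]/(\nabla)$. Every $\nabla\in1+z^2\Z[z^2]$ belongs to a cyclic knot \cite{Le}.

\begin{theorem}[factorials]\label{fact}
Let $n\ge1$.

{\rm(i)} If $V^{(i)}(\K')=V^{(i)}(\K)$ for all $i<n$, then
\[
V^{(n)}(\K')-V^{(n)}(\K)\in z^2L_{n+1}.
\]

{\rm(ii)} There is an integer $\kappa$, depending only on $n$, such that for every cyclic $\K$ all elements of $2^\kappa z^2\bigl(L_n+(z^2+4)L_{n+1}\bigr)$ occur as such differences. In particular, all elements of $2^\kappa Dz^2L_{n+1}$ do.
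\end{theorem}

For example, if $m$ divides $k!$, then modulo $m$ the difference in (i) has denominator $\nabla^k$, however large $n$ is. Theorem~\ref{known} only gives $\nabla^{2n+1}$.

\begin{theorem}[realization]\label{real}
For every $n$ there is an integer $M$ with the following property. Let $f$ be a potential, and suppose that some cyclic knot $\K_0$ with polynomial $\nabla_f$ satisfies
\[
P^{(i)}(\K_0)\equiv P^{(i)}(f)\pmod{(2D)^M},\qquad 1\le i\le n .
\]
Then there is a cyclic knot $\K\subset S^3$ with $V(\K)=\la f+O(h^{n+1})$.
\end{theorem}

\begin{corollary}\label{modm}
Let $\nabla\in1+z^2\Z[z^2]$ and let $m$ be prime to $2D$. A sequence of $n$ polynomials in $(\Z/m)[z^2]$ is the reduction of $P^{(1)},\dots,P^{(n)}$ for a knot with polynomial $\nabla$ if and only if it is such a reduction for a potential with $\nabla_f=\nabla$.
\end{corollary}

As a statement about finitely many lines of an arbitrary knot, Theorem~\ref{normal} can therefore be sharpened only at the primes dividing $2D$. There are further congruences at such primes. We exhibit some of them, but we do not determine them all.

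In Section~\ref{s2} we study the transform (\ref{defE}). The main tool is a theorem of M.~Kontsevich and Y.~Soibelman on admissible series \cite{KS}; such series have been used in quantum topology for other purposes in \cite{KRSS,GSWZ}. In Section~\ref{s3} we derive Theorems~\ref{normal} and \ref{fact}(i) from the $R$-matrix. In Section~\ref{s4} we prove the converse statements by clasper surgery. In Section~\ref{s5} we test the normal form on some simple knots, and in Section~\ref{s6} we discuss the exceptional primes.

\section{Admissible series and their transforms}\label{s2}

In this section $R$ is one of the rings
\[
\Z[t^{\pm1}],\qquad \Z[x_0,x'],\qquad \Z[x_0][[x']],
\]
where $x'$ is a finite set of variables, and $R_\Q$ is the same ring with rational coefficients. The ideal $\fm$ is $(t-1)$ in the first case and $(x_0,x')$ in the other two. The ideal $\fa$ is $(x')$ in the third case and $0$ in the other two, so $R$ is $\fa$-adically complete.

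For $\Delta\in1+\fm$ define the formal version of the integral $\int_0^\infty e^{-\Delta\rho}c(\rho)\,d\rho$:
\[
I\Bigl(\sum_jc_j\rho^j\Bigr)=\sum_j\frac{j!\,c_j}{\Delta^{j+1}},\qquad
L_k(R)=\{I(c):\ c\in R[\rho],\ \deg c\le k\}.
\]

\begin{lemma}\label{lat}
{\rm(i)} If $\lambda\in L_k(R)$ and $\Delta^{j+1}\lambda\in R$, where $0\le j\le k$, then $\lambda\in L_j(R)$.

{\rm(ii)} If $c\in R[\rho]$, $\deg c\le k$ and $I(c)=0$, then $c=b'-\Delta b$ with $b\in\rho R[\rho]$, $\deg b\le k$.

The same holds for $R=\Z[z^2]$ and $\Delta=\nabla$.
\end{lemma}

\pr{Lemma \ref{lat}}
For every prime $p$, the element $\Delta$ is nonzero in the domain $R/pR$. Hence $R/\Delta R$ has no $\Z$-torsion. Suppose that $\deg c\le k$, $k\ge1$ and $\Delta^kI(c)\in R$. Then $\Delta$ divides $k!\,c_k$, so $c_k=\Delta b_k$. The polynomial $c+(\partial_\rho-\Delta)(b_k\rho^k)$ has degree less than $k$ and the same image under $I$. Repeating this step proves (i). In (ii) we arrive at a constant $c_0$ with $c_0/\Delta=0$. \fin

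Let $A$ be $\Z[q^{\pm1}]$ or $R[[h]]$. A series in variables $y=(y_1,\dots,y_l)$ is {\em admissible} over $A$ if it equals $E(f)$ for some $f\in A[[y]]$ without constant term. The exponent $f$ is recovered from $F=E(f)$ by M\"obius inversion:
\begin{equation}\label{mob}
f=(1-q)\sum_{d\ge1}\frac{\mu(d)}d\,\psi_d\log F .
\end{equation}
For a symmetric integer matrix $B$, put
\[
\tau_B(k)=\prod_i\Bigl((-1)^{k_i}q^{\binom{k_i}2}\Bigr)^{B_{ii}}\prod_{i<j}q^{B_{ij}k_ik_j}.
\]

\begin{theorem}[{\cite[Theorem 9]{KS}}]\label{KS}
If $\sum_kF_ky^k$ is admissible over $\Z[q^{\pm1}]$, then so is $\sum_k\tau_B(k)F_ky^k$.
\end{theorem}

In \cite{KS} the factor is $(-q^{1/2})^{k^TBk}$. The two versions differ by the substitution $y_i\mapsto q^{B_{ii}/2}y_i$.

\begin{lemma}\label{adm}
Let $F=\sum_kF_ky^k$ be admissible over $A$. Let $\ell,\ell'$ be integer linear forms in $k$, and let $\ell$ have nonnegative coefficients.

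{\rm(i)} The series $\sum_k(q^{\ell'(k)+1})_{\ell(k)}F_ky^k$ is admissible.

{\rm(ii)} If $\ell'$ also has nonnegative coefficients, then $\sum_{\ell(k)=\ell'(k)}(q)_{\ell(k)}F_ky^k$ is admissible.

{\rm(iii)} If there is only one variable, then $(q)_kF_k\in A$.
\end{lemma}

\pr{Lemma \ref{adm}}
Let $F=E(f)$. Each coefficient whose integrality is asserted depends continuously on finitely many coefficients of $f$. So we may assume that $f$ is a finite sum of monomials with signs. Monomial substitutions commute with $\psi_d$. After giving each monomial its own variable, we may therefore assume that $A=\Z[q^{\pm1}]$ in (i) and (ii).

(i) The product $F(y)\,(v_1)_\infty/(v_2)_\infty$ is admissible in $y,v_1,v_2$. Multiply its coefficient at $y^kv_1^{l_1}v_2^{l_2}$ by $q^{\ell'(k)(l_1+l_2)+\ell(k)l_2}$, and set $v_1=v_2=v$. By Theorem~\ref{KS} the resulting series
\[
\sum_k(vq^{\ell'(k)})_{\ell(k)}F_ky^k
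\]
is admissible in $y,v$. Its coefficients at the powers of $y$ are polynomials in $v$, and the one at $y^0$ is $1$. By (\ref{mob}) the coefficients of its exponent are also polynomials in $v$, and we may set $v=q$.

(ii) Apply (i) with $\ell'-\ell$ in place of $\ell'$. The factor $(q^{\ell'-\ell+1})_\ell$ vanishes when $0\le\ell'<\ell$ and equals $(q)_\ell$ when $\ell'=\ell$. The series supported on $\ell'\ge\ell$ form a ring which is stable under $\psi_d$. Dropping the terms with $\ell'>\ell$ is an endomorphism of this ring which commutes with $\psi_d$, so it preserves admissibility.

(iii) The property is preserved by products, because $q$-binomial coefficients are polynomials. It holds for $E(\pm xy^j)$, with $x$ a monomial, by Euler's expansions of $(xy^j)_\infty^{\mp1}$, because $(q)_k$ divides $(q)_{jk}$. \fin

By an {\em integrand} over $R$ we mean a series
\[
F=uE(f),\qquad u\in R[[h]]^\times,\quad f\in rR[[h]][[r]],\quad a:=f_1|_{h=0}\in\fm .
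\]
Its {\em type} is the pair $(u_0,\Delta)$, where $u_0=u|_{h=0}$ and $\Delta=1-a$. Its transform is $\cL F=\sum_k(q)_k[r^k]F$. We substitute
\[
r=\ve\rho ,
\]
so that $\cL\rho^k=[k]!:=(q)_k/\ve^k$. From now on, orders in $h$ are counted at fixed $\rho$.

\begin{lemma}\label{trans}
{\rm(i)} The sum $\cL F$ converges $(\fm,h)$-adically. Its coefficient at $h^n$ lies in $\Delta^{-2n-1}R$, and its coefficient at $h^0$ is $u_0/\Delta$.

{\rm(ii)} Let $F,F'$ be integrands of the same type. Then $F'/F=1+O(h)$. If $F'/F=1+O(h^n)$, $n\ge1$, then there is $c\in R[\rho]$ of degree at most $n+1$ with
\[
F'/F=1+\ve^nc+O(h^{n+1}),\qquad \cL F'-\cL F=\ve^nu_0I(c)+O(h^{n+1}).
\]
In particular, for $c_j\in R$,
\begin{equation}\label{change}
\Bigl\langle f+\sum_{j=1}^{n+1}c_j\ve^{n+1-j}r^j+O(h^{n+2})\Bigr\rangle
=\la f+\ve^n\sum_{j=1}^{n+1}\frac{j!\,c_j}{\Delta^{j+1}}+O(h^{n+1}).
\end{equation}
\end{lemma}

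\pr{Lemma \ref{trans}}
A term $c\,\ve^ir^j$ of $f$ contributes $c\,\ve^{i+j-1}\rho^j$ to the summand $d=1$ of $\log E(f)$. To a summand $d\ge2$ it contributes a multiple of $\rho^{dj}$ of the higher order $i+dj-1$. Hence the coefficient of $h^n$ in $\log E(f)$ has degree at most $n+1$ in $\rho$, and
\[
F=e^{a\rho}\sum_nQ_nh^n,\qquad Q_n\in R_\Q[\rho],\quad\deg Q_n\le2n,\quad Q_0=u_0 .
\]
Similarly, the coefficient of $h^n$ in $[k]!/k!$ is a polynomial in $k$ of degree at most $2n$. Multiplication of the coefficient of $\rho^k$ by $k$ is the operator $\rho\partial_\rho$, and the functional $\rho^k\mapsto k!$ sends $Qe^{a\rho}$ to $I(Q)$. Therefore
\begin{equation}\label{closed}
\cL F=\sum_nI(\tilde Q_n)h^n,\qquad \tilde Q_n\in R_\Q[\rho],\quad\deg\tilde Q_n\le2n,\quad\tilde Q_0=u_0 .
\end{equation}
By Lemma~\ref{adm}(iii) the $\fm$-adic expansion of $\Delta^{2n+1}I(\tilde Q_n)\in R_\Q$ has integer coefficients, so this element lies in $R$. This proves (i).

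For (ii), the same count of orders shows that the leading term of $\log(F'/F)$ is the leading term of $u'/u-1+(f'-f)/\ve$. It has coefficients in $R$ and the stated degree. The formula for $\cL F'-\cL F$ follows as in (\ref{closed}). \fin

Different integrands can have the same transform. The next lemma shows that integration by parts can be carried out within the class of integrands. This is what will prevent the factorials from being lost.

\begin{lemma}\label{gauge}
Let $F$ be an integrand of type $(u_0,\Delta)$. Let $g\in R[h][r]$, and suppose that $c=g|_{r=h=0}$ lies in $\fa$. Then there is an integrand $\tilde F$ of type $\bigl(u_0/(1-c),\,\Delta/(1-c)\bigr)$ with $\cL\tilde F=\cL F$. If $g=\ve^mb(\rho)/\rho$, where $m\ge1$, $b\in\rho R[\rho]$ and $\deg b\le m+1$, then moreover
\begin{equation}\label{parts}
\tilde F/F=1+\ve^m(b'-\Delta b)+O(h^{m+1}).
\end{equation}
\end{lemma}

\pr{Lemma \ref{gauge}}
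Introduce a second variable $s=\ve\eta$ and put
\[
G=F(r)\,E\bigl((s-r)g(r)\bigr)=\sum_{k,l}G_{kl}\rho^k\eta^l,\qquad
\tilde G(r,s)=\sum_{k,l}G_{kl}\frac{[k+l]!}{[k]!}\rho^ks^l .
\]
We take $\tilde F=\tilde G(r,1)$. As in the previous proof, $G$ is $e^{(a-c)\rho+c\eta}$ times an element of $R_\Q[\rho,\eta][[h]]$. So $G_{kl}\to0$ in the $(\fa,h)$-adic topology as $l\to\infty$ with $k$ fixed, and in the $(\fm,h)$-adic topology as $k+l\to\infty$. Hence $\tilde F$ is well defined, and
\[
\cL\tilde F=\sum_{k,l}G_{kl}[k+l]!=\cL(G|_{s=r})=\cL F .
\]

The series $\tilde G$ is obtained from $G$ by multiplying the coefficient of $r^ks^l$ by $(q^{k+1})_l$. By Lemma~\ref{adm}(i),
\[
\tilde G(r,s)/\tilde G(0,s)=E\Bigl(\sum_{j\ge1}\phi_j(s)r^j\Bigr),\qquad\phi_j\in R[[h]][[s]].
\]
Let $S$ be the $(\fa,h)$-adic completion of $R_\Q[[h]][s]$. The coefficients of $\tilde G$ at the powers of $r$ lie in $S[h^{-1}]$. The series $\tilde G(0,s)$ is congruent to $u_0$ modulo $(\fa,h)$, so it is a unit of $S$. By (\ref{mob}), $\phi_j\in S[h^{-1}]$. Evaluation at $s=1$ is a homomorphism on this ring and commutes with $\psi_d$. Therefore $\tilde F=\tilde F(0)\,E\bigl(\sum\phi_j(1)r^j\bigr)$ with $\phi_j(1)\in R[[h]]$. The factor $\tilde F(0)=u\sum_l(q)_l[s^l]E(sg(0))$ lies in $R[[h]]$ by Lemma~\ref{adm}(iii), and it is a unit. Finally,
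\[
\tilde F|_{h=0}=u_0\sum_{k,l}\binom{k+l}{l}c^l\,\frac{(a-c)^k\rho^k}{k!}=\frac{u_0}{1-c}\exp\Bigl(\frac{a-c}{1-c}\,\rho\Bigr).
\]
So $\tilde F$ is an integrand of the stated type.

In the special case we have $G/F=1+\ve^m(\eta b/\rho-b)+O(h^{m+1})$. The passage from $G$ to $\tilde F$ fixes $\rho^k$ and sends $\rho^k\eta$ to $(k+1)\rho^k+O(h)$. Hence
\[
\tilde F=F+\ve^mu_0\bigl(\partial_\rho(be^{a\rho})-be^{a\rho}\bigr)+O(h^{m+1}),
\]
which is (\ref{parts}). \fin

\begin{lemma}\label{comp}
Let $F,F'$ be integrands of the same type with $\cL F'-\cL F=O(h^n)$, $n\ge1$. Then the coefficient of $h^n$ in $\cL F'-\cL F$ lies in $L_{n+1}(R)$.
\end{lemma}

\pr{Lemma \ref{comp}}
Suppose that $F'/F=1+\ve^mc+O(h^{m+1})$ with $1\le m<n$. By Lemma~\ref{trans}(ii), $c\in R[\rho]$, $\deg c\le m+1$ and $I(c)=0$. Write $c=b'-\Delta b$ by Lemma~\ref{lat}(ii), and replace $F$ by the integrand (\ref{parts}). This keeps the type and the transform, and now $F'/F=1+O(h^{m+1})$. After finitely many steps $F'/F=1+O(h^n)$, and Lemma~\ref{trans}(ii) applies. \fin

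\section{The Jones polynomial of a closed braid}\label{s3}

We write the $R$-matrix state sum as a sum over flows, as in \cite{GL}. The idea of making the entries of the Burau matrix independent variables is taken from \cite{Ro2,GW}.

Let $\Gamma$ be a finite directed graph, possibly with loops and multiple edges. A {\em flow} is an assignment of integers $k_e\ge0$ to the edges such that at each vertex $v$ the incoming sum equals the outgoing sum $k_v$. For a symmetric integer matrix $B$ indexed by the edges, put
\begin{equation}\label{flow}
Z=\sum_{\text{flows }k}\tau_B(k)\prod_v(q)_{k_v}\prod_e\frac{x_e^{k_e}}{(q)_{k_e}}\ \in\ \Z[q^{\pm1}][[x]].
\end{equation}
Let $T_{vv'}=\sum_{e:v\to v'}(-1)^{B_{ee}}x_e$ and $\Delta=\det(1-T)$. MacMahon's master theorem says that $Z|_{q=1}=1/\Delta$. Each term of (\ref{flow}) is its value at $q=1$ times a series in $h$ whose coefficients are polynomials in $k$. So the coefficient of $h^n$ in $Z$ is obtained from $1/\Delta$ by applying a polynomial in the operators $x_e\partial/\partial x_e$. Since its Taylor coefficients are integers,
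\begin{equation}\label{Zrat}
Z\in\Z[x][\Delta^{-1}][[h]].
\end{equation}

\begin{lemma}\label{generic}
There is $f\in r\Z[x][[h]][[r]]$ with $f_1|_{h=0}=1-\Delta$ and $Z=\la f$.
\end{lemma}

\pr{Lemma \ref{generic}}
Add an edge $v\to v'$ for every ordered pair of vertices, including $v=v'$, and extend $B$ by zeros. It is enough to treat the new graph, since the new variables can be set to zero afterwards. Now $1-T$ is a generic matrix, so $\Delta$ is irreducible over $\Z$ and modulo every prime.

Fix a vertex $v_0$. Let $x_0$ be the variable of the new loop at $v_0$, let $x'$ be the other variables, and put
\[
R=\Z[x_0,x'],\qquad R'=\Z[x_0][[x']].
\]
We have $\Delta=\delta(1-x_0)-\gamma$, where $\delta,\gamma\in\Z[x']$ and $\delta\in1+(x')$ is the principal minor of $1-T$ complementary to $v_0$.

We first represent $Z$ over $R'$. The series $\sum\tau_B(k)\prod_ex_e^{k_e}/(q)_{k_e}$, summed over all $k\ge0$, is admissible by Theorem~\ref{KS}. Apply Lemma~\ref{adm}(ii) once for every vertex $v\ne v_0$, with the outgoing and incoming sums as $\ell$ and $\ell'$. The flow condition at $v_0$ follows from the others. So we obtain an admissible series which is (\ref{flow}) without the factor $(q)_{k_{v_0}}$. Replace $x_e$ by $rx_e$ for all edges leaving $v_0$, and call the result $F$. Its value at $r=0$ is the series (\ref{flow}) for $\Gamma\setminus v_0$, which is a unit of $R'[[h]]$ equal to $1/\delta$ at $h=0$. The coefficient of $r^j$ in its exponent has degree at most $j$ in $x_0$. Thus $F$ is an integrand over $R'$ with $\cL F=Z$. By Lemma~\ref{trans}(i) its type is $(1/\delta,\Delta/\delta)$.

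Next we show that for every integer $m\ge0$
\begin{equation}\label{pure}
R\cap(mR'+\Delta R')=mR+\Delta R .
\end{equation}
Let $\pi:R'\to\Z[[x']]$ be the substitution $x_0=1-\gamma/\delta$, which annihilates $\Delta$. It suffices to show that if $P\in R$ and $m$ divides $\pi(P)$, then $P\in mR+\Delta R$. Let $m$ be zero or a prime. Modulo $m$, the polynomial $P$ vanishes at the root $x_0$ of the linear polynomial $\Delta$, so $\Delta$ divides $\delta^kP$ for some $k$. Since $\Delta$ is irreducible, it divides $P$. If $m=pm'$ with $p$ prime, then $P=pP_1+\Delta P_2$ and $m'$ divides $\pi(P_1)$, so we can use induction.

Now we construct $f$ over $R$ order by order, starting from $f=(1-\Delta)r$. Suppose that $Z-\la f=\ve^n\lambda+O(h^{n+1})$ with $n\ge1$. By (\ref{Zrat}), $\lambda\in R[\Delta^{-1}]$. Lemma~\ref{gauge} with $g=1-\delta$ turns $E(f)$ into an integrand over $R'$ of the same type as $F$. Hence $\lambda\in L_{n+1}(R')$ by Lemma~\ref{comp}; the unit $\delta$ does not affect this module.

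We claim that $\lambda\in L_{n+1}(R)$. Let $P=\Delta^{j+1}\lambda\in R$. For $j=0$ the claim is clear. If $j>n+1$, then $P\in\Delta R'$. If $1\le j\le n+1$, then $P\in j!R'+\Delta R'$ by Lemma~\ref{lat}(i). In both cases (\ref{pure}) allows us to lower $j$ after subtracting an element of $L_{n+1}(R)$ from $\lambda$. This proves the claim.

Since $\Delta^{-1}R\subset\Delta^{-2}R$, we may write $\lambda=\sum_{j=1}^{n+1}j!\,c_j\Delta^{-j-1}$ with $c_j\in R$, and remove $\lambda$ by (\ref{change}). The successive corrections converge in $rR[[h]][[r]]$. \fin

\begin{lemma}\label{braid}
For every knot, $V(\K)$ is the transform of an integrand over $\Z[t^{\pm1}]$ of type $(1,\nabla)$.
\end{lemma}

\pr{Lemma \ref{braid}}
Present $\K$ as a closed braid with at least one crossing, and put $w=q/t$. Up to a scalar and a diagonal conjugation, the $R$-matrix at $t=q^\alpha$ is
\begin{equation}\label{Rm}
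\check R(e_i\otimes e_j)=\sum_{m=0}^i\binom im_{\!q}(wq^j)_m\,(wq^j)^{i-m}\;e_{j+m}\otimes e_{i-m};
\end{equation}
see \cite{Ro2} or \cite[Section 2.1]{GW}. Its inverse is obtained by interchanging the tensor factors and inverting $q$ and $w$.

A state labels the segments between consecutive crossings by integers $0\le i<\alpha$. The segment which closes the first strand has label $0$. The weight of a state is the product of the matrix elements at the crossings and of a factor $q^{-i}$ for each closing arc. The sum of the weights is $w^{-\nu}V_\alpha(\K)$, where $\nu$ is an integer independent of $\alpha$.

We may drop the restriction $i<\alpha$. Indeed, a label can grow along the knot only from $j$ to $j+m$ as in (\ref{Rm}), and the matrix element vanishes at $t=q^\alpha$ if $j<\alpha\le j+m$.

Take the segments as the vertices of a graph $\Gamma$. At each crossing draw edge 1 from the segment labeled $i$ to the one labeled $i-m$, edges 2 and 3 from $i$ to $j+m$, and edge 4 from $j$ to $j+m$. Then delete the vertex with the fixed label $0$. With $k_1=i-m$ and $k_4=j$, the $q$-binomial theorem turns the matrix element in (\ref{Rm}) into
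\[
\sum_{k_2+k_3=m}\frac{(q)_i\,(q)_j}{(q)_{k_1}(q)_{k_2}(q)_{k_3}(q)_{k_4}}\,(-1)^{k_3}q^{\binom{k_3}2}\,q^{k_4(k_1+k_3)}\,w^{k_1+k_3}.
\]
Inverting $q$ multiplies the fraction by $q^{-k_1k_2-k_1k_3-k_2k_3}$. So for crossings of either sign the state sum has the form (\ref{flow}), with each $x_e$ replaced by a monomial $\varphi(x_e)$ in $t$ and $q$.

The factor $w^\nu$ can be included as well. The telescoping sum $\sum_kq^k(y)_k=y^{-1}$, for $y=w^{\pm1}$, is the series (\ref{flow}) of one vertex with two loops, with variables $q$, $qy$ and $B=\operatorname{diag}(0,1)$. We add $|\nu|$ such components to $\Gamma$.

At $t=q=1$ the contributions to $T$ of edges 2 and 3 cancel, and so do those of each added pair of loops. What remains is the adjacency matrix of one path, because $\K$ is a knot. This matrix is nilpotent. Hence $\det(1-\xi\varphi(T))$ is invertible in $\Z[\xi][[t-1,h]]$. By (\ref{Zrat}), the substitution $x_e=\xi\varphi(x_e)$ sends $Z$ into this ring, and we may set $\xi=1$. Thus the state sum, ordered by the total flow, converges in $\Z[[t-1,h]]$ to the series $\varphi(Z)$ obtained by substituting into the rational functions (\ref{Zrat}). This series equals $V_\alpha(\K)$ at $t=q^\alpha$ for all $\alpha$, so it is $V(\K)$.

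Let $Z=\la f$ as in Lemma~\ref{generic}. The substitution $\varphi$ commutes with $\psi_d$. It also commutes with the summation leading to (\ref{closed}), because $\varphi(1-\Delta)\in(t-1,h)$. Therefore $V(\K)=\la{\varphi f}$. The type is determined by $V^{(0)}=1/\nabla$. \fin

By Lemma~\ref{trans}(i) and the symmetry $t\mapsto t^{-1}$, the transform of a potential has the form (\ref{lines}), as we claimed in the Introduction. The next lemma contains Theorem~\ref{fact}(i).

\begin{lemma}\label{diff}
Let each of the series $J,J'$ be either $V(\K)$ for a knot or $\la f$ for a potential. If $J'-J=h^n\lambda+O(h^{n+1})$ with $n\ge1$, then $\lambda\in z^2L_{n+1}$.
\end{lemma}

\pr{Lemma \ref{diff}}
By Lemmas~\ref{braid} and \ref{comp}, $\lambda\in L_{n+1}(\Z[t^{\pm1}])$. Since $\Z[t^{\pm1}]=\Z[z^2]\oplus t\Z[z^2]$ and $\lambda$ is a function of $z^2$, we get $\lambda\in L_{n+1}$. Both $J$ and $J'$ equal $1$ at $t=q$: for a knot this says $V_1=1$, and for a potential it holds because $\sigma$ vanishes. Hence $\lambda$ vanishes at $z=0$. Finally, $L_{n+1}=\Z\nabla^{-1}+z^2L_{n+1}$, because
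\[
\frac{j!}{\nabla^{j+1}}-\frac{j!}{\nabla}=(1-\nabla^j)\frac{j!}{\nabla^{j+1}} .
\]
So $\lambda\in z^2L_{n+1}$. \fin

\pr{Theorem \ref{normal}}
Start from $f=\sigma c_{01}r$ with $c_{01}=(1-\nabla)/z^2$. Suppose that the $c_{ij}$ with $i+j\le n$ have been chosen so that $V(\K)-\la f=\ve^n\lambda+O(h^{n+1})$. By Lemma~\ref{diff},
\begin{equation}\label{digits}
\lambda=z^2\sum_{j=0}^{n+1}\frac{j!\,c_j}{\nabla^{j+1}},\qquad c_j\in\Z[z^2].
\end{equation}
The sum does not change if we subtract $(j+1)b$ from $c_j$ and add $\nabla b$ to $c_{j+1}$. Doing this for $j=0,1,\dots,n$ in turn, we put the coefficients of $c_j$ in $\{0,\dots,j\}$. In particular $c_0=0$. By (\ref{change}), the choice $c_{n+1-j,j}=c_j$ removes $\lambda$. This proves existence.

For uniqueness we must show that the reduced presentation (\ref{digits}) is unique. Let $d_j$ be the differences of the coefficients of two such presentations, and let $j$ be the least index with $d_j\ne0$. Then $j\le n$ and $d_j\nabla^{n+1-j}\equiv0\pmod{j+1}$. Hence $j+1$ divides $d_j$, which is impossible. \fin

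\section{Realization by clasper surgery}\label{s4}

We use the claspers of M.~Goussarov and K.~Habiro \cite{Ha,GGP}. Their relation to the loop expansion was found by Garoufalidis and Rozansky \cite{GR}, and it was used for realization in \cite{GT}.

Here a {\em clasper of degree $n$} is an orientable thickening of a connected uni-trivalent graph with $2n$ trivalent vertices and at least one leg, with an annulus (a leaf) at the end of each leg. It is embedded in $S^3\setminus\K$, and each leaf has linking number zero with $\K$. A {\em system of degree $n$} is a disjoint union $G$ of such claspers whose leaves can be capped by discs in $S^3$, so that $G$ and the discs together form an embedded surface. The discs may meet $\K$.

Surgery on a clasper is defined by cutting each inner edge into a Hopf pair of small leaves and performing Borromean surgery on the resulting $2n$ Y-graphs. A Y-graph can be discarded if one of its leaves is capped by a disc disjoint from everything else \cite{GGP}. It follows that surgery on a system returns $S^3$, with a new knot $\K_G$. It also follows that surgery on a proper subset of the Y-graphs of a clasper does not change the knot. We need three more known facts.

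\begin{itemize}
\item[(A)] Surgery on Y-graphs whose leaves are null-homologous in $S^3\setminus\K$ preserves the Alexander module \cite{GR}.

\item[(B)] The Kontsevich integral of $\K$ is the product of a factor which depends only on $\nabla$ and of the expansion of a series $Z^{\rm rat}(\K)$ of trivalent graphs, whose edges carry rational functions of $t$ \cite{Kr,GK1}. Under the $sl_2$ weight system, a graph with $2n$ vertices contributes only to the lines $V^{(i)}$ with $i\ge n$. Up to a sign depending on $n$, it contributes $W/\nabla$ to $V^{(n)}$ \cite{Ro3,Ga}. Here $W$ is the contraction of the forms $\tr([X,Y]Z)$ at the vertices with the tensors
\begin{equation}\label{prop}
\ell(t)\,X_+\otimes X_-+\ell(t^{-1})\,X_-\otimes X_++\tfrac12\ell(1)\,H\otimes H
\end{equation}
on the edges, where $\ell$ is the function on the edge and $X_\pm,H$ is the standard basis of $sl_2$.

\item[(C)] Take $N$ disjoint Y-graphs as in (A). The alternating sum of $Z^{\rm rat}$ over the surgeries on all their subsets contains only graphs with at least $N$ vertices. Its part with $N$ vertices is the sum over all ways of joining the $3N$ leaves in pairs, each new edge carrying the equivariant linking number of its two leaves (\cite{GK1}, \cite[Theorem 1.1]{Mo}).
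\end{itemize}

For a system $G$ of degree $n$, put $\lambda(G)=V^{(n)}(\K_G)-V^{(n)}(\K)$. Let $\Lambda_n(\K)$ be the set of all $\lambda(G)$. Pushing the capped surface off itself gives a system $kG$ made of $k$ parallel copies of $G$.

\begin{lemma}\label{copies}
Surgery on a system $G$ of degree $n$ does not change the lines below $V^{(n)}$. The set $\Lambda_n(\K)$ is a group, and $\lambda(kG)=k\lambda(G)$. For every $i$ there are $b_{id}\in\Z[z^2]$ such that
\begin{equation}\label{poly}
P^{(i)}(\K_{kG})=P^{(i)}(\K)+\sum_{d=1}^i\binom kd\,b_{id},\qquad k\ge0 .
\end{equation}
\end{lemma}

\pr{Lemma \ref{copies}}
Consider $d$ claspers of a system. The alternating sum over the subsets of their $2nd$ Y-graphs equals, up to sign, the alternating sum over the subsets of the $d$ claspers. By (A)--(C) it vanishes on $V^{(i)}$ for $i<nd$. The case $d=1$ shows that the lower lines do not change. The cases $d\ge2$ show that $\lambda$ is additive over the claspers of a system.

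The cases $d>i$ show that $P^{(i)}$, as a function of the subset of claspers on which we perform surgery, is a polynomial of degree at most $i$ in the indicator variables. Any $d$ of the $k$ copies of $G$ form a system isotopic to $dG$. This gives (\ref{poly}).

A half twist in a leg of a clasper reverses the orientation of its leaf, and so changes the sign of $\lambda$. Given two systems, draw them in one diagram with $\K$ and change crossings so that the first always passes over the second. This does not alter the position of either one relative to $\K$. Their union becomes split in $S^3$, so it is a system. Hence $\Lambda_n(\K)$ is a group. \fin

\begin{lemma}\label{span}
If $\K$ is cyclic, then $\Lambda_n(\K)\supset2^\kappa z^2\bigl(L_n+(z^2+4)L_{n+1}\bigr)$, where $\kappa$ depends only on $n$.
\end{lemma}

\pr{Lemma \ref{span}}
Put $M_{-1}=0$, $M_j=z^2L_j$ for $0\le j\le n$, and $M_{n+1}=z^2(L_n+(z^2+4)L_{n+1})$. It is enough to prove that
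\begin{equation}\label{step}
2^{2n+1}M_j\subset\Lambda_n(\K)+M_{j-1},\qquad 0\le j\le n+1 .
\end{equation}

Let $\omega$ generate the Alexander module. The equivariant self-linking number of a framed curve representing $\omega$ is $\beta/\nabla$, with $\beta\in\Z[z^2]$. The Blanchfield pairing is nonsingular, so $\beta$ is invertible modulo $\nabla$. Curves representing $a_1\omega$ and $a_2\omega$ have equivariant linking number
\begin{equation}\label{lk}
a_1(t)\,a_2(t^{-1})\,\beta/\nabla\pmod{\Z[t^{\pm1}]}.
\end{equation}

Take a connected graph with $2n$ trivalent vertices and $2j$ legs, and any $a_1,\dots,a_{2j}\in\Z[t^{\pm1}]$. Choose curves in $S^3\setminus\K$ with lifts representing the classes $a_i\omega$. After crossing changes among them, they bound disjoint discs in $S^3$. Use these curves as leaves, and attach the graph away from the interiors of the discs. By rerouting edges around $\K$, arrange that the clasper lifts to the infinite cyclic cover with the chosen lifts of the leaves. We obtain a system $G$ consisting of one clasper.

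Let $\Phi$ be the $2j$-linear form on $sl_2$ defined by the graph. A small leaf links only its Hopf partner. So by (B) and (C), $\pm\nabla\lambda(G)$ is the sum over all pairings of the legs of the contractions of $\Phi$ with the tensors (\ref{prop}). Put
\[
X(a)=a(t)\,xX_++a(t^{-1})\,yX_-,
\]
where $x,y$ are auxiliary variables. By (\ref{lk}), the polar part of the tensor joining legs $i$ and $i'$ is $\beta/\nabla$ times the coefficient of $xy$ in $X(a_i)\otimes X(a_{i'})$. There are $j!$ ways to pair $j$ legs carrying $X_+$ with $j$ legs carrying $X_-$. Hence
\begin{equation}\label{top}
\lambda(G)\equiv\pm\frac{j!\,\beta^j}{\nabla^{j+1}}\,[x^jy^j]\,\Phi\bigl(X(a_1),\dots,X(a_{2j})\bigr)\pmod{\nabla^{-j}\Q[t^{\pm1}]}.
\end{equation}

For $1\le j\le n$ take the wheel with $2j$ legs, and replace a vertex by a triangle $n-j$ times. Each replacement multiplies $\Phi$ by $\pm2$. Let $a_1=z^2c$ with $c\in\Z[z^2]$, and let the other $a_i$ be $1$. The eigenvalues of $\ad X(1)$ are $0,\pm2\sqrt{xy}$. So the coefficient in (\ref{top}) is $\pm2^{n+j+1}z^2c$.

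For $j=n+1$ take the tree with $\Phi=\pm\tr(X_1\ad X_2\cdots\ad X_{2n+1}\,X_{2n+2})$. Let $a_1=c(t-t^{-1})$ and $a_{2n+2}=t-t^{-1}$, and let the other $a_i$ be $1$. For $Y=X(t-t^{-1})$ we have
\[
(\ad X(1))^2Y=4xy\,Y,\qquad \tr Y^2=-2xy\,z^2(z^2+4).
\]
So the coefficient in (\ref{top}) is $\pm2^{2n+1}z^2(z^2+4)c$.

In both cases the two sides of (\ref{top}) lie in $z^2L_{n+1}$, the left one by Theorem~\ref{fact}(i). Their difference has denominator $\nabla^j$, so it lies in $M_{j-1}$ by Gauss's lemma and Lemma~\ref{lat}(i). Since $c$ is arbitrary, $\beta$ is invertible modulo $\nabla$, and $\nabla L_j\subset L_{j-1}$, this proves (\ref{step}) for $j\ge1$.

For $j=0$ take the wheel with two legs and $n-1$ triangles. As its leaves take the untwisted Bing double of an unknot which has linking number $k$ with $\K$. They form a trivial link in $S^3$, and suitable lifts have equivariant linking number $\pm(1-t^k)$. Therefore
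\[
\lambda(G)=\pm2^{n+1}(t^k+t^{-k}-2)/\nabla .
\]
The polynomials $t^k+t^{-k}-2$ span $z^2\Z[z^2]$, so (\ref{step}) holds for $j=0$. \fin

This proves Theorem~\ref{fact}(ii). Its last assertion follows because $D$ lies in the ideal $(\nabla,z^2+4)$ and $\nabla L_{n+1}\subset L_n$.

\pr{Theorem \ref{real}}
Fix $n$, and take $\kappa\ge1$ large enough for Lemma~\ref{span} in all degrees up to $n$. Put $m_e=(n+1-e)(2n+\kappa)$ and $M=m_1$. Suppose that $1\le e\le n$ and that a cyclic knot $\K$ with polynomial $\nabla_f$ satisfies
\begin{equation}\label{ind}
P^{(i)}(\K)=P^{(i)}(f)\quad(i<e),\qquad
P^{(i)}(\K)\equiv P^{(i)}(f)\pmod{(2D)^{m_e}}\quad(i\le n).
\end{equation}
The knot $\K_0$ does so for $e=1$. It suffices to pass from $e$ to $e+1$.

Let $\lambda$ be the coefficient of $h^e$ in $\la f-V(\K)$, and let $N=(2D)^{m_e}$. By Lemma~\ref{diff}, $\lambda\in z^2L_{e+1}$. By (\ref{ind}), $\lambda/N\in z^2\nabla^{-e-2}\Z[z^2]$. Thus both $N$ and $(e+1)!$ multiply $\lambda/N$ into $z^2L_{e+1}$. Their greatest common divisor divides $(2D)^n$, so
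\[
\lambda\in(2D)^{m_e-n}z^2L_{e+1}=k\,(2D)^\kappa z^2L_{e+1},\qquad k=(2D)^{m_{e+1}+n}.
\]
By Lemma~\ref{span}, $\lambda=k\lambda(G)$ for a system $G$ of degree $e$. The knot $\K_{kG}$ is cyclic and has the required lines up to $V^{(e)}$. For $1\le d\le n$ the number $\binom kd$ is divisible by $k/\gcd(k,d)$, and hence by $(2D)^{m_{e+1}}$. By (\ref{poly}), $\K_{kG}$ satisfies (\ref{ind}) with $e+1$ in place of $e$. \fin

\pr{Corollary \ref{modm}}
One direction is Theorem~\ref{normal}. For the other, let $f$ be a potential. Let $\K_0$ be a cyclic knot with polynomial $\nabla_f$, and let $f_0$ be its potential. For $v\in\Z$ the potential $f_v=f_0+v(f-f_0)$ has the same $\nabla$. Since $E(f_v)=E(f_0)E(f-f_0)^v$ and $E(f-f_0)=1+O(h)$, each $P^{(i)}(f_v)$ is a polynomial in $v$ with coefficients in $\Q[z^2]$ and values in $\Z[z^2]$.

Choose $v$ divisible by a high power of $2D$ and congruent to $1$ modulo a high power of $m$. Then Theorem~\ref{real} applies to $f_v$, and $P^{(i)}(f_v)\equiv P^{(i)}(f)\pmod m$ for $i\le n$. \fin

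\section{Experimental results}\label{s5}

We compare the normal form with the polynomials listed in \cite{Ro1}. Let
\[
f=\sigma\,(c_{01}r+c_{02}r^2+c_{12}\ve r^2+c_{03}r^3),\qquad C=z^2c_{02}-\tfrac14\psi_2\nabla .
\]
Expanding (\ref{defE}) to second order gives
\begin{align*}
P^{(1)}(f)&=\tfrac12\nabla^2-\nabla-2C,\\
P^{(2)}(f)&=12C^2+\bigl(6C-\tfrac23\psi_3\nabla+6z^2c_{03}\bigr)\nabla+\bigl(2-z^2c_{02}+2z^2c_{12}\bigr)\nabla^2\\
&\qquad-\bigl(\tfrac12+c_{01}\bigr)\nabla^3-\tfrac1{12}\nabla^4 .
\end{align*}
The data for four knots are as follows. (The last term for the trefoil is misprinted as $z^3$ in the preprint version of \cite{Ro1}.)
\[
\begin{array}{c|c|c|c}
&\nabla&P^{(1)}&P^{(2)}\\\hline
3_1&1+z^2&2z^2+z^4&1-3z^2-z^4\\
4_1&1-z^2&0&-1+z^4\\
5_2&1+2z^2&-6z^2-5z^4&2-7z^2+36z^4+54z^6+23z^8\\
6_1&1-2z^2&2z^2-z^4&-2+z^2+17z^4-10z^6+3z^8
\end{array}
\]
The polynomials $\nabla$ and $P^{(1)}$ determine $c_{01}$ and $c_{02}$. What remains of $P^{(2)}$ must then lie in the ideal $z^2\nabla\cdot(6,2\nabla)$. It does so in every case:
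\[
\begin{array}{c|c|c|c|c}
&c_{01}&c_{02}&c_{12}&c_{03}\\\hline
3_1&-1&0&0&0\\
4_1&1&-1&1&-2\\
5_2&-2&5+4z^2&-1-z^2&-11z^2-8z^4\\
6_1&2&-3+z^2&-1-2z^2&-4-z^2
\end{array}
\]
We have not brought the last two potentials to reduced form.

\section{Discussion}\label{s6}

The simplest possible converse to Theorem~\ref{normal} would say that every potential is realized by a knot to any finite order. This is false already in the first line above the Alexander polynomial.

\begin{proposition}\label{bad}
For every $\nabla$, Corollary~\ref{modm} fails for $m=2$, and it fails for every prime $m\ge5$ which divides $D$.
\end{proposition}

\pr{Proposition \ref{bad}}
The Jones polynomial has the form $V_2=1+a(q)\,\sigma|_{t=q^2}$ with $a\in\Z[q^{\pm1}]$, and $V_2=\pm1$ at $q=i$ \cite{Jo}. Hence $a(i)\in\{0,1\}$. So $a-a(i)$ is divisible by $q^2+1$, and $a'(1)$ is even. The number $a'(1)$ is the coefficient of $z^2$ in $P^{(1)}$. On the other hand, adding $\sigma\ve r$ to a potential changes this coefficient by $-1$. This settles $m=2$.

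Let $Q(t_1,t_2,t_3)$ be the $2$-loop part of $Z^{\rm rat}$. It is symmetric, and $Q(1,1,1)=0$ for a knot in $S^3$. By (B), $P^{(1)}/\nabla^2$ equals $Q(t,t^{-1},1)$ up to a unit of $\Z[1/6]$. By \cite[Corollary 1.4]{GK2}, the Casson--Walker invariant of the double branched cover is a unit of $\Z[1/6]$ times $Q(-1,-1,1)$, plus one eighth of the signature. This invariant lies in $(12D)^{-1}\Z$ \cite{Wa}. Hence the value of $P^{(1)}$ at $z^2=-4$ lies in $D\,\Z[1/6]$. Adding $\sigma r^2$ to a potential changes this value by $8$. \fin

By Theorem~\ref{real}, a complete list of the finite segments that come from cyclic knots is now a matter of finding all congruences modulo $(2D)^M$. This problem remains open. At the odd primes the gap is finite in each line, because $L_n+(z^2+4)L_{n+1}$ has index $D$ in $L_{n+1}$. The second half of the last proof suggests that the missing conditions there are governed by the double branched cover.

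Rozansky \cite{Ro1} proposed to explain the denominators $\nabla^{2n+1}$ by the stationary phase expansion of a finite-dimensional integral. For $|q|<1$ one has $(q)_k=\sum_{m\ge0}q^{m(k+1)}(q^{m+1})_\infty$, so $\la f$ is formally a Jackson integral. Theorem~\ref{normal} thus says that one variable of integration is always enough, even when the Alexander module is not cyclic, and that the integrand is determined by integers. We do not know a direct topological meaning of these integers.

\end{document}
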